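\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Alex}{\operatorname{Alex}}
\newcommand{\dR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cang}{\tilde\measuredangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{conjecture}{Conjecture}[section]

\begin{document}
\title{Sharp globalization of Alexandrov spaces over singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be the completion of an $n$-dimensional length space whose curvature is locally at least $\kappa$. Suppose that $Y$ has tangent cones and that the added set has $\sigma$-finite $(n-2)$-dimensional packing measure. We prove that $Y$ has curvature at least $\kappa$ if and only if the tangent cones at almost every added point are nonnegatively curved. The gauge $r^{n-2}$ is optimal. We also disprove the Globalization Conjecture of Ge and Li in every dimension $n\ge2$; for $n\ge3$ it fails even for a singular set of dimension one. Our theorem is a corrected form of that conjecture, and it still implies the Gluing Conjecture for compact spaces.
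\end{abstract}

\tableofcontents

\section{Introduction}

We write $\Alex^n(\kappa)$ for the class of $n$-dimensional Alexandrov spaces of curvature at least $\kappa$, and always assume $n\ge2$. A $\kappa$-domain is an open set on which the $(1+3)$-point $\kappa$-comparison holds. For an open subset $\cU$ of a complete length space $Y$, we write $\cU\in\Alex^n_{loc}(\kappa)$ if $\cU$ is covered by $n$-dimensional $\kappa$-domains. The basic local-to-global result is the following.

\begin{theorem}[\cite{BGP}]\label{t:BGP}
A complete length space in $\Alex^n_{loc}(\kappa)$ belongs to $\Alex^n(\kappa)$.
\end{theorem}

When a space is built by gluing, branching or completing, the comparison can usually be checked only outside a closed singular set $\cA=Y\setminus\cU$. Petrunin \cite{Pet16} and Li \cite{Li15a} proved that the completion of $\cU$ is an Alexandrov space when enough shortest paths avoid $\cA$. Verifying this is often the whole difficulty. Ge and Li \cite{GL} proposed to test tangent cones instead.

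\begin{conjecture}[{\cite[Conjecture 1.2]{GL}}]\label{c:GL}
If $\cU\in\Alex^n_{loc}(\kappa)$, $\cH^{n-1}(\cA)=0$, and the tangent cone at each point of $\cA$ exists and is a metric cone in $\Alex^n(0)$, then $Y\in\Alex^n(\kappa)$.
\end{conjecture}

They proved this for discrete $\cA$, and showed that it would imply the Gluing Conjecture of \cite{Li15b}. We show that Conjecture \ref{c:GL} fails for two unrelated reasons, and we prove a sharp replacement.

\subsection{Size of the singular set}
For $E\subseteq Y$, let $P^k_\delta(E)$ be the supremum of $\sum r_i^k$ over finite families $a_i\in E$, $0<r_i\le\delta$, with $|a_ia_j|>r_i+r_j$ for $i\ne j$. Put $P_0^k=\lim_{\delta\to0}P^k_\delta$. The \emph{packing measure} is
$$\cP^k(E)=\inf\Big\{\sum_i P^k_0(E_i)\colon E\subseteq\bigcup_iE_i\Big\}.$$
Replacing $r^k$ by a positive nondecreasing function $g(r)$ defines $\cP^g$. Countable unions of Lipschitz images of subsets of $\dR^k$ have $\sigma$-finite $\cP^k$-measure, and so do many unrectifiable sets.

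\subsection{Tangent cones}
We say that $Y$ \emph{has tangent cones} at $a$ if every sequence $r_i\to0$ has a subsequence along which $(Y,a,r_i^{-1}d)$ converges to a proper metric space in the pointed Gromov--Hausdorff sense. We call these limits tangent cones, although they need not be unique, conical or $n$-dimensional.

\subsection{Main results}

\begin{theorem}[Globalization]\label{t:main}
Let $Y$ be a complete length space, $\cU\subseteq Y$ be open and $\cA=Y\setminus\cU$. Assume the following.
\begin{enumerate}
\item $\cU\in\Alex^n_{loc}(\kappa)$, and $Y$ is the completion of $\cU$ in its intrinsic metric.
\item $Y$ has tangent cones at every point of $\cA$.
\item $\cA$ has $\sigma$-finite $\cP^{n-2}$-measure.
\end{enumerate}
Then $Y\in\Alex^n(\kappa)$ if and only if, at $\cP^{n-2}$-almost every point of $\cA$, all tangent cones are nonnegatively curved.
\end{theorem}

In particular, if $\cP^{n-2}(\cA)=0$, then (1) and (2) alone give $Y\in\Alex^n(\kappa)$. We assume no smoothness of $\cU$, no volume bound or Poincar\'e inequality on $Y$, and no rate of convergence to the tangent cones.

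\begin{theorem}[Counterexamples]\label{t:ex}
In each of the following cases there is a complete length space $Y$, homeomorphic to $\dR^n$ and flat outside a closed set $\cA$, whose tangent cone at every point is $\dR^n$ and which has no lower curvature bound.
\begin{enumerate}
\item[(i)] Let $n\ge2$ and $g(r)=o(r^{n-2})$. Then $Y$ can be taken to be the completion of $Y\setminus\cA$ in its intrinsic metric, with $\cA$ of Hausdorff dimension $n-2$ and of $\sigma$-finite $\cP^g$-measure.
\item[(ii)] Let $n\ge3$. Then $Y$ can be taken bi-Lipschitz to $\dR^n$, with $\cA$ compact and of Minkowski dimension $1$.
\end{enumerate}
\end{theorem}

Both examples contradict Conjecture \ref{c:GL}. The first shows that the gauge in (3) is optimal. The second shows, for $n\ge4$, that the completion hypothesis in (1) is needed. The application that motivated the conjecture survives.

\begin{corollary}\label{c:glue}
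Let $Y$ be a connected space glued from finitely many compact spaces in $\Alex^n(\kappa)$ by path isometry along their boundaries, in the sense of \cite{GL}. If every limit gluing of tangent cones produces an Alexandrov space, then $Y\in\Alex^n(\kappa)$.
\end{corollary}

\begin{remark}
Hypothesis (2) is also needed. Give $(0,\infty)\times(\dR^2/\Lambda)$ the flat metric $dr^2+r^2d\theta^2+dz^2$, where the lattice $\Lambda$ projects densely to the $z$-axis. The completion adds one point. The $r$-ball about it has volume $cr^2$, which is impossible in $\Alex^3(\kappa)$.
\end{remark}

\begin{remark}
We do not know whether $\cP^{n-2}$ can be replaced by $\cH^{n-2}$ in Theorem \ref{t:main}.
\end{remark}

\begin{remark}
The closest results for non-discrete $\cA$ concern Ricci curvature, with $\cU$ smooth. Stratified spaces are treated in \cite{BKMR}, and almost smooth spaces in \cite{HS}. For $L^\infty$ metrics, Antonelli and Sz\'ekelyhidi \cite{AS} remove sets of codimension greater than $3-\frac1{n-1}$. These works rely on elliptic estimates, which we do not use.
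\end{remark}

\subsection{Convention and notation}
\begin{enumerate}
\item $|xy|$ is the distance, $d_E$ is the distance function from $E$, and $\Vol=\cH^n$.
\item Geodesics are minimizing. Unless stated otherwise, they are parametrized as $s\mapsto\gamma_s$, $s\in[0,1]$, with constant speed $\ell=\ell(\gamma)$.
\item $T(\gamma)\in[0,1]\cup\{\infty\}$ is the first time at which $\gamma$ meets $\cA$.
\item After scaling, $\kappa\ge-1$. Constants $C$ may change from line to line.
\end{enumerate}

\section{Outline of the Proof}

We show that almost every geodesic avoids $\cA$. Geodesics themselves might concentrate on $\cA$, so we first use chains of about $1/h$ steps of length at most $h$, and we force their vertices to have bounded density.

\begin{enumerate}
\item[(Step 1)] After localizing, the $h$-neighborhood of $\cA$ has volume $O(h^2)$ (Section \ref{s:vol}).
\item[(Step 2)] By the tangent cone condition, only mass $o(h^2)$ meets $\cA$ in each step of an optimal chain (Section \ref{s:hit}).
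\item[(Step 3)] The density bound bends the chains, but the bending has a favorable sign in the concavity inequality for $\int\rho^{1-1/n}$. The remaining error is $o(h^2)$ in a second difference, so it disappears as $h\to0$. This gives measure contraction for true geodesics (Section \ref{s:transport}).
\item[(Step 4)] Measure contraction keeps almost all geodesics off $\cA$, and the comparison follows (Section \ref{s:glob}).
\end{enumerate}

Step 2 is a variant of Mather's shortening argument, using the monotonicity of $L^\infty$ transport \cite{CDJ}. Step 3 is related to the discrete-time flow interchange method for congested transport \cite{LS}. Step 4 follows ideas of \cite{CC} and \cite{Li15a}.

We use the following standard facts. Each point of $\cU$ has arbitrarily small compact convex neighborhoods, which belong to $\Alex^n(\kappa)$ \cite{Per,LN}. In $\cU$, geodesics do not branch, and Lipschitz functions have linear differentials almost everywhere \cite{OS,AKP}. We also need two more specific results.

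\begin{lemma}[{\cite[Lemma 5.4]{GL}, after \cite{Pet16,Li15a}}]\label{l:thin}
Let $[ab]$ and $[ac]$ be geodesics. Suppose that each interior point of $[ab]$ is joined to each interior point of $[ac]$ by a geodesic contained in $\cU$. Then $\cang_\kappa\, bac\le\measuredangle\, bac$.
\end{lemma}

Call a family of geodesics \emph{$q$-monotone} if its set of endpoint pairs is cyclically monotone for the cost $|xy|^q$. This property is preserved when all the geodesics are restricted to a common subinterval.

\begin{theorem}\label{t:CD}
Let $\Omega\in\Alex^n(-1)$ be compact and $1<q<\infty$. Let $\pi$ be a finite measure on a $q$-monotone family of geodesics in $\Omega$, with absolutely continuous marginal at time $0$. Then its marginal at each time $s<1$ has a density $\rho_s$. If the marginal at time $1$ also has a density, then for each $s$ and $\pi$-almost every $\gamma$,
\begin{equation}\label{e:CD}
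\rho_s(\gamma_s)^{-1/n}\ge\frac{\sinh((1-s)\ell)}{\sinh\ell}\rho_0(\gamma_0)^{-1/n}+\frac{\sinh(s\ell)}{\sinh\ell}\rho_1(\gamma_1)^{-1/n}.
\end{equation}
\end{theorem}

Indeed, $\Omega$ is non-branching and satisfies $\mathrm{CD}(-n,n)$ \cite{Pet11,ZZ}. Absolute continuity is proved in \cite{Kell}, and the pointwise curvature-dimension inequality for every $q$ in \cite{ACMCS}. We have weakened its coefficients to the reduced ones.

\section{Volume near the Singular Set}\label{s:vol}

This section localizes the problem and estimates the neighborhoods of $\cA$.

\begin{lemma}\label{l:whitney}
Let $x\in\cU$ and $0<r_0\le\min\{1,d_\cA(x)\}$. Then $B_{r_0/10}(x)$ is a $(-1)$-domain with compact closure, and $\Vol B_r(x)\le C(n)r^n$ for $r\le r_0/10$. If $|px|\ge r_0$, then $d_p$ is $(C/r_0)$-concave on $B_{r_0/100}(x)$.
\end{lemma}

\begin{proof}
Since $\cU$ is locally compact and $Y$ is complete, the Hopf--Rinow argument shows that $\bar B_r(x)$ is compact for $r<r_0$. Thus Lemma \ref{l:thin} applies to all hinges with vertices in $B_{r_0/10}(x)$. This gives the comparison and the volume bound. On $B_{r_0/20}(x)$ we have $d_p=\min_w(|pw|+d_w)$, where $|wx|=r_0/20$. The last claim follows.
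\end{proof}

Assume (1)--(3) of Theorem \ref{t:main}. Assume also that the set $\cE\subseteq\cA$ of points having a tangent cone which is not nonnegatively curved is $\cP^{n-2}$-null. We may enlarge $\cU$ to the union of all $n$-dimensional $\kappa$-domains, since this preserves the hypotheses. Our aim is then to prove $\cA=\varnothing$. \emph{Through the end of Section \ref{s:transport}, suppose that $\cA\ne\varnothing$.}

Let $D_m$ be the set of $a\in\cA$ such that, for every $r\le1/m$,
\begin{equation}\label{e:doubling}
B_r(a)\text{ contains no $m$ points at mutual distances greater than }r/100.
\end{equation}
These sets are closed, and they cover $\cA$ by (2). Since $P^{n-2}_0(\bar E)=P_0^{n-2}(E)$, hypothesis (3) covers $\cA$ by countably many closed sets with $P_0^{n-2}<\infty$. By Baire's theorem there are $o\in\cA$, $m$, and $R>0$, which we may take as small as we wish, such that $100R\le1/m$ and
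$$\cA_0:=\cA\cap\bar B_{100R}(o)\subseteq D_m,\qquad P_0^{n-2}(\cA_0)<\infty.$$
In particular $\cA_0$ is compact, and for $r\le1$,
\begin{equation}\label{e:count}
\text{an $r$-separated subset of $\cA_0$ has at most $Cr^{2-n}$ points.}
\end{equation}
From now on constants may depend on these data. Put $K=\bar B_{10R}(o)$.

\begin{lemma}\label{l:vol}
The ball $\bar B_{40R}(o)$ is compact, and
\begin{equation}\label{e:tube}
\Vol\big(\bar B_{40R}(o)\cap\{d_\cA\le r\}\big)\le Cr^2 .
\end{equation}
For $a\in\cA\cap B_{20R}(o)$, $r\le R$ and $\tau>0$, we have
\begin{equation}\label{e:ball}
\Vol\big(B_r(a)\cap\{d_\cA\ge\tau r\}\big)\le C(\tau)r^n .
\end{equation}
\end{lemma}

\begin{proof}
Let $r\le40R$. By \eqref{e:count}, the shell $\bar B_{40R}(o)\cap\{r/2<d_\cA\le r\}$ is covered by $Cr^{2-n}$ balls $B_{2r}(a)$ with $a\in\cA_0$. By \eqref{e:doubling}, its part in each such ball is covered by $m$ closed balls of radius $r/50$ centered in the shell. Lemma \ref{l:whitney} shows that the shell is totally bounded and has volume at most $Cr^2$. Since $\cA_0$ is compact and has volume zero, summing over dyadic $r$ gives the first two claims.

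Iterating \eqref{e:doubling} covers $\cA\cap B_{2r}(a)$ by $C(\tau)$ balls of radius $\tau r/10$. Using their centers in the same argument, for the dyadic scales between $\tau r$ and $r$, gives \eqref{e:ball}.
\end{proof}

The next lemma is a Frostman-type construction.

\begin{lemma}\label{l:nu}
There are a finite measure $\nu$ on $\cA_0$ and $c>0$ such that $\nu(B_r(a))\ge cr^{n-2}$ for all $a\in\cA_0$ and $r\le1$. Moreover, $r^{2-n}\nu(B_r(a))\to\infty$ as $r\to0$ for every $a\in\cE\cap\cA_0$.
\end{lemma}

\begin{proof}
Put $k=n-2$, and let $E\subseteq\cA_0$ satisfy $P_\delta^k(E)<P$. Set $r_j=10^{-j}\delta$ and choose nested maximal $r_j$-separated sets $Z_j\subseteq E$. Form a forest with nodes $(z,j)$, $z\in Z_j$, by taking the parent of $(z,j+1)$ to be a nearest point of $Z_j$.

The descendants of $(z,j)$ lie within $\frac{10}9r_j$ of $z$. Conversely, a node $(w,i)$ with $i>j$ and $|wz|\le r_j/4$ descends from $(z,j)$, because its ancestor at level $j+1$ is at distance less than $r_j/2$ from $z$. Hence nodes, none of which descends from another, form a packing with radii $r_j/8$.

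Start at a level $J$ and move toward the roots. At each node $(z,j)$, add just enough mass at $z$ to make the mass of its subtree at least $r_j^k$. The total mass equals $\sum r_j^k$ over a packing of the above kind, so it is at most $8^kP$. A weak limit as $J\to\infty$ is a measure $\nu_E$ of mass at most $8^kP$, with $\nu_E(B_r(a))\ge(r/30)^k$ for $a\in E$ and $r\le\delta$.

For each $i$, cover $\cE\cap\cA_0$ by sets $E_{ij}\subseteq\cA_0$ with $P^k_0(E_{ij})<P_{ij}$ and $\sum_jP_{ij}<4^{-i}$. Take $\nu=\nu_{\cA_0}+\sum_{i,j}2^i\nu_{E_{ij}}$.
\end{proof}

\section{Geodesics Meeting the Singular Set}\label{s:hit}

This is the only section that uses the curvature of the tangent cones.

\begin{proposition}\label{p:hit}
For every $\epsilon>0$ there are $\eta,h_0>0$ with the following property. Let $h\le h_0$, and let $\Gamma$ be a family of geodesics of length at most $h$, with endpoints in $K$, such that
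\begin{equation}\label{e:mono}
\max\{|\gamma_0\gamma_1'|,|\gamma_0'\gamma_1|\}\ge\max\{\ell(\gamma),\ell(\gamma')\}-\eta h\qquad(\gamma,\gamma'\in\Gamma).
\end{equation}
If $\pi$ is a measure on $\Gamma$ whose two endpoint marginals are at most $\Vol$, then $\pi\{T\le1\}\le\epsilon h^2$.
\end{proposition}

\begin{proof}
By \eqref{e:tube}, we can fix $\tau\in(0,1)$ so that the geodesics with an endpoint within $\tau h$ of $\cA$ have mass at most $\epsilon h^2/3$. Discard them. Below, constants may depend on $\tau$. We take $\delta\ll\tau$ and $\eta=\delta^2$.

Call $a\in\cA\cap B_{20R}(o)$ \emph{good} if some map from $B_{10h}(a)$ to a nonnegatively curved space changes distances by at most $\delta^2h$. Otherwise call it \emph{bad}. Take a maximal $\delta h$-separated subset of $\cA\cap B_{20R}(o)$. Assign each geodesic meeting $\cA$ to a point $a$ of this net which is within $\delta h$ of an intersection point.

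\smallskip
(Step 1.) \emph{Bad points.} Let $\{a_i\}$ be a maximal $h$-separated set of bad points. We claim that it has $o(h^{2-n})$ elements as $h\to0$, for fixed $\delta$.

Given $\Lambda>0$, at most $\nu(\cA_0)h^{2-n}/\Lambda$ of the $a_i$ satisfy $\nu(B_{h/2}(a_i))>\Lambda h^{n-2}$. Let $O_h$ be the union of the balls $B_{h/4}(a_i)$ about the others. A fixed $b\in\cA_0$ lies outside $O_h$ for all small $h$. Indeed, if $b\notin\cE$, then eventually there is no bad point within $h$ of $b$. If $b\in\cE$, then eventually $\nu(B_{h/4}(b))>\Lambda h^{n-2}$. Hence $\nu(O_h)\to0$. Since $\Lambda$ is arbitrary, Lemma \ref{l:nu} gives the claim.

The geodesics assigned to bad points start in $\bigcup_iB_{3h}(a_i)\cap\{d_\cA\ge\tau h\}$. By \eqref{e:ball}, their mass is $o(h^2)$.

\smallskip
(Step 2.) \emph{Geodesics near a good point.} Fix a good net point $a$ and rescale so that $h=1$. We compute Euclidean comparison angles after mapping to the nonnegatively curved space.

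Let $[xy]$ be assigned to $a$, and let $z\in[xy]\cap\cA$ satisfy $|za|\le\delta$. Since $|xz|,|yz|\ge\tau$, we have $\cang\,xzy\ge\pi-C\delta$. The $(1+3)$-point comparison gives $\cang\,xza+\cang\,yza\le\pi+C\delta$, so the sum of the cosines of these two angles is at least $-C\delta$. The law of cosines now yields
\begin{equation}\label{e:excess}
\ell\le|xa|+|ay|\le\ell+C\delta^2 .
\end{equation}
If $a$ and $z$ have the same image, this inequality is immediate.

Put $\sigma=|xa|/(|xa|+|ay|)\in[\tau/2,1-\tau/2]$. Divide the geodesics assigned to $a$ into $C\delta^{-2}$ classes, on each of which $\sigma$ varies by at most $\delta^2$. For $[xy]$ and $[x'y']$ in one class, \eqref{e:excess} gives
\begin{align*}
|xy'|&\le|xa|+|ay'|\le\sigma\ell+(1-\sigma)\ell'+C\delta^2,\\
|x'y|&\le|x'a|+|ay|\le\sigma\ell'+(1-\sigma)\ell+C\delta^2 .
\end{align*}
By \eqref{e:mono}, it follows that $|\ell-\ell'|\le C\delta^2$, and that one of these two triangle inequalities is an equality up to $C\delta^2$. Suppose it is the second; the other case is symmetric. Then both $\cang\,x'ay$ and $\cang\,xay$ are at least $\pi-C\delta$, so $\cang\,xax'\le C\delta$. Thus all starting points of the class lie in
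$$W=\big\{x'\colon|xx'|\le C_1\delta,\ \big||x'a|-|xa|\big|\le C_1\delta^2\big\}.$$

\smallskip
(Step 3.) \emph{The volume of $W$.} For $t\le\delta$, let $W_t$ be obtained by moving each point of $W$ a distance $t$ along a geodesic to $a$. These geodesics, reversed, are gradient curves of $d_a$. By Lemma \ref{l:whitney}, $d_a$ is $C$-concave on $B_{\tau/100}(x)$. So the motion multiplies distances by at least $e^{-Ct}$, and $W_t$ has outer measure at least $\frac12\Vol W$.

For $t\in3C_1\delta^2\mathbb Z\cap[0,\delta]$, the sets $W_t$ lie in disjoint shells about $a$, and all lie in $B_{C\delta}(x)$. This ball has volume at most $C\delta^n$. Therefore $\Vol W\le C\delta^{n+1}$.

Return to the original scale and sum over classes and net points. By \eqref{e:count}, the mass assigned to good points is at most
$$C(\delta h)^{2-n}\cdot\delta^{-2}\cdot\delta^{n+1}h^n=C\delta h^2 .$$
Choose first $\delta$ and then $h_0$ small.
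\end{proof}

\section{Transport with Bounded Density}\label{s:transport}

Given a point $p$, let $E_t$ be the set of all points $\gamma_t$, where $\gamma$ is a geodesic from a point of $E$ to $p$. The goal of this section is the following estimate.

\begin{proposition}\label{p:MCP}
Let $p\in\cU\cap B_R(o)$, let $E\subseteq\cU\cap B_R(o)$ be compact, and let $0<t<1$. Then $\Vol E_t\ge2^{-n-3}(1-t)^{n+1}\Vol E$.
\end{proposition}

We first extend \eqref{e:CD} along geodesics until they approach $\cA$.

\begin{lemma}\label{l:stop}
Let $\pi$ be a probability measure on a $q$-monotone family of geodesics with endpoints in $K$, and let its endpoint marginals have densities $\rho$ and $\rho'$. Put $u=\rho(\gamma_0)^{-1/n}$, $u'=\rho'(\gamma_1)^{-1/n}$, and
$$f_s(\gamma)=\begin{cases}\dfrac{\sinh((1-s)\ell)}{\sinh\ell}\,u+\dfrac{\sinh(s\ell)}{\sinh\ell}\,u'&\text{if }T=\infty,\\[8pt](1-4s/T)\,u&\text{if }T\le1.\end{cases}$$
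For rational $s\in(0,1)$, the time-$s$ marginal of $\pi|_{\{T>2s\}}$ has a density $\hat\rho_s$, and $\hat\rho_s(\gamma_s)^{-1/n}\ge f_s(\gamma)$ for almost every $\gamma$ with $T>2s$.
\end{lemma}

\begin{proof}
Fix countably many compact convex subsets of $\cU$ whose interiors cover $\cU\cap B_{40R}(o)$. To each $\gamma$ with $T>2s$ we attach the following data:
\begin{itemize}
\item a rational $b\in(T/2,T)$ if $T\le1$, and $b=1$ if $T=\infty$;
\item an integer $k$ such that $s$ is one of the times $t_i=ib/k$;
\item sets $\Omega_i$ of our collection containing $\gamma([t_{i-1},t_{i+1}])$, for $1\le i<k$, and also for $i=k$, with $t_{k+1}<T$, if $b<1$.
\end{itemize}
Choose the first admissible data in a fixed enumeration. This divides $\{T>2s\}$ into countably many measurable classes. The class of $\gamma$ depends only on its part before time $T$.

Restrict $\pi$ to one class. Applying Theorem \ref{t:CD} in $\Omega_1,\Omega_2,\dots$ shows that the marginals at $t_0,\dots,t_k$ have densities. Let $g_i$ be the $(-1/n)$-th power of the density at time $t_i$, evaluated at $\gamma_{t_i}$. By \eqref{e:CD}, almost everywhere
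$$g_{i-1}+g_{i+1}\le2\cosh(b\ell/k)\,g_i\qquad(1\le i<k).$$
The discrete maximum principle gives
$$g_i\ge\frac{\sinh((b-t_i)\ell)}{\sinh(b\ell)}g_0+\frac{\sinh(t_i\ell)}{\sinh(b\ell)}g_k .$$
Restriction decreases densities, so $g_0\ge u$, and $g_k\ge u'$ if $b=1$. Since $\ell\le1$, the first coefficient at $t_i=s$ is at least $1-2s/b$. This proves the assertion for the density of a single class.

It remains to see that different classes are disjoint at time $s$. Suppose $\gamma_s=\gamma'_s$. Then $|\gamma_0\gamma'_1|\le s\ell+(1-s)\ell'$ and $|\gamma'_0\gamma_1|\le s\ell'+(1-s)\ell$. Monotonicity and the strict convexity of $r^q$ force $\ell=\ell'$ and equality in both places. Since geodesics do not branch in $\cU$, the curves $\gamma$ and $\gamma'$ agree until they first meet $\cA$. So they are in the same class.
\end{proof}

The next lemma is the main step. Its conclusion does not involve the density bound $M_0$.

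\begin{lemma}\label{l:key}
Let $F\subseteq\cU\cap B_R(o)$ be compact with $\Vol F>0$, let $F'\subseteq K$ be compact, and let $0<L\le3R$. Suppose there is a probability measure on $L$-Lipschitz curves $[0,1]\to Y$ whose starting points are uniformly distributed on $F$, whose endpoints lie in $F'$, and whose marginals at all times are at most $M_0\Vol$, for some $M_0<\infty$. Then for $0<t<1$,
$$\Vol\{d_F\le tL,\ d_{F'}\le(1-t)L\}\ge2^{-n}(1-t)^n\Vol F.$$
\end{lemma}

\begin{proof}
Let $N$ be a large integer. Constants in this proof may depend on $M_0$ and $L$, but not on $N$. Put $h=2L/N$, $M=2M_0$, $\alpha=1-1/n$, and
$$\mathsf c(x,y)=(N|xy|/L)^N,\qquad\Phi(\rho)=\rho\log\rho+(M-\rho)\log(M-\rho).$$
Let $\mathcal D$ be the set of probability densities on $K$ bounded by $M$. Let $\mathsf C(\rho,\rho')$ be the optimal transport cost for $\mathsf c$.

\smallskip
(Step 1.) \emph{The optimal chain.} Let $\rho_0$ and $\rho_N$ be the initial and final densities of the given curves. By weak compactness and lower semicontinuity, there are $\rho_1,\dots,\rho_{N-1}\in\mathcal D$ minimizing
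$$\sum_{j=1}^N\mathsf C(\rho_{j-1},\rho_j)+\sum_{j=1}^{N-1}\int_K\Phi(\rho_j).$$
The given curves provide a competitor in which each step costs at most $1$. Since $\Phi$ is bounded, $\sum_j\mathsf C(\rho_{j-1},\rho_j)\le CN$. Concatenate optimal couplings into a random sequence $x_0,\dots,x_N$. For every $\epsilon>0$,
\begin{equation}\label{e:speed}
\mathbb P\big(\max_j|x_{j-1}x_j|>(1+\epsilon)L/N\big)\le CN(1+\epsilon)^{-N}.
\end{equation}
In particular, outside an event of probability $CN2^{-N}$, all steps have length at most $h$ and all $x_j$ lie in $B_{7R}(o)$.

\smallskip
(Step 2.) \emph{The sign of the bending.} Fix $0<j<N$ and write $\rho=\rho_j$. For a function $\phi$ on $K$, put $\phi^{\mathsf c}(y)=\min_x(\mathsf c(x,y)-\phi(x))$. Consider
$$J(\varrho;\phi_-,\phi_+)=\int_K\big((\phi_-+\phi_+)\varrho+\Phi(\varrho)+\phi_-^{\mathsf c}\rho_{j-1}+\phi_+^{\mathsf c}\rho_{j+1}\big).$$
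Here $\varrho\in\mathcal D$, and $\phi_\pm$ range over the compact convex set of functions on $K$ that vanish at $o$ and have Lipschitz constant at most that of $\mathsf c$. The functional is convex in $\varrho$ and concave in $(\phi_-,\phi_+)$. By Kantorovich duality, $\rho$ minimizes $\max_{\phi_\pm}J$. The minimax theorem therefore gives a saddle point $(\rho;\phi_-,\phi_+)$.

Consequently $\phi_\pm$ is a Kantorovich potential from $\rho$ to $\rho_{j\pm1}$. Minimizing $J$ in $\varrho$ gives, for some constant $\lambda$,
\begin{equation}\label{e:FD}
\rho=\frac{M}{1+\exp(\phi_-+\phi_++\lambda)}\qquad\text{on }K.
\end{equation}
So $\rho$ is positive and Lipschitz on $K$.

Lift the optimal couplings from $\rho$ to $\rho_{j\pm1}$ to measures $\pi_\pm$ on $N$-monotone families of geodesics. Almost every such geodesic $[xy]$ satisfies
$$\phi_\pm(x')-\phi_\pm(x)\le\mathsf c(x',y)-\mathsf c(x,y)\qquad(x'\in K).$$
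Let $\psi(r)$ be the derivative of $(Nr/L)^N$. Suppose that $x\in\cU\cap B_{10R}(o)$ is a point of differentiability of $\phi_\pm$. The last inequality gives $|\nabla\phi_\pm|\le\psi(\ell)$, and it shows that $\phi_\pm$ decreases at rate at least $\psi(\ell)$ in the direction of $[xy]$. Hence the initial velocity $v_\pm$ is determined by $x$, through
$$\nabla\phi_\pm=-\psi(|v_\pm|)\,v_\pm/|v_\pm| ,$$
where the right side is $0$ if $v_\pm=0$. Since $\psi$ is increasing,
$$\langle\nabla\phi_-+\nabla\phi_+,v_-+v_+\rangle\le-\big(\psi(|v_+|)-\psi(|v_-|)\big)\big(|v_+|-|v_-|\big)\le0 .$$
By \eqref{e:FD}, $\rho^{-1/n}$ is an increasing function of $\phi_-+\phi_+$. Thus
\begin{equation}\label{e:sign}
\langle\nabla\rho^{-1/n},v_-+v_+\rangle\le0\qquad\text{a.e. in }B_{10R}(o).
\end{equation}

\smallskip
(Step 3.) \emph{The second difference.} Fix a Lipschitz function $\chi\colon Y\to[0,1]$ which equals $1$ on $B_{8R}(o)$ and $0$ outside $B_{9R}(o)$. Then $\zeta=\chi\rho^{-1/n}$ is nonnegative and Lipschitz on $Y$. Apply Lemma \ref{l:stop} to $\pi=\pi_\pm$. We have $f_s\le0$ on $\{T\le2s\}$, and $\hat\rho_s^{\,\alpha}\le\rho^\alpha+\alpha\rho^{-1/n}(\hat\rho_s-\rho)$ on $K$. Therefore
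$$\int\chi(\gamma_s)f_s\,d\pi\le\int\chi\hat\rho_s^{\,\alpha}\le\int\chi(\gamma_0)u\,d\pi+\alpha\int\big(\zeta(\gamma_s)-\zeta(\gamma_0)\big)d\pi .$$
Subtract $\int\chi(\gamma_0)u\,d\pi$, divide by $s$, and let $s\to0$ with $N$ fixed. Dominated convergence applies: $u$ is bounded, $u'$ is integrable, and $1/T\le\ell/d_\cA(\gamma_0)$ is integrable by \eqref{e:tube}. Add the resulting inequalities for $\pi_+$ and $\pi_-$, and use \eqref{e:sign}. With $\dot f=\partial_sf_s|_{s=0}$, we obtain
\begin{equation}\label{e:first}
\sum_\pm\int\chi(\gamma_0)\dot f\,d\pi_\pm\le C\sum_\pm\int_{\{\gamma_0\notin B_{8R}(o)\}}u\,d\pi_\pm .
\end{equation}
The right side bounds the terms containing $\nabla\chi$.

Let $\Gamma_1$ consist of the geodesics with $\ell>h$ or $\gamma_0\notin B_{8R}(o)$. Let $\Gamma_2$ consist of those with $\ell\le h$ and $T\le1$. Outside $\Gamma_1\cup\Gamma_2$,
$$\chi(\gamma_0)\dot f=\frac{\ell}{\sinh\ell}\,u'-\ell\coth\ell\cdot u\ge(1-h^2)u'-(1+h^2)u .$$
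Everywhere, $\chi(\gamma_0)\dot f\ge-Cw$, where $w=(1+\ell/d_\cA(\gamma_0))u+u'$. Put $S_j=\int\rho_j^\alpha$, so that $\int u\,d\pi_\pm=S_j$ and $\int u'\,d\pi_\pm=S_{j\pm1}$. Then \eqref{e:first} gives
\begin{equation}\label{e:second}
(1-h^2)(S_{j-1}+S_{j+1})-2(1+h^2)S_j\le C\sum_\pm\int_{\Gamma_1\cup\Gamma_2}w\,d\pi_\pm .
\end{equation}

All the densities are at most $M$, and $1-\frac3{2n}>0$. Both endpoints of a geodesic in $\Gamma_2$ are within $h$ of $\cA$. So \eqref{e:tube} implies
$$\int w^{3/2}d\pi_\pm\le C,\qquad\int_{\Gamma_2}w^{3/2}d\pi_\pm\le C\int_{K\cap\{d_\cA\le h\}}(1+h/d_\cA)^{3/2}\le Ch^2 .$$
By \eqref{e:speed}, $\pi_\pm(\Gamma_1)\le CN2^{-N}$. An $N$-monotone family of geodesics of length at most $h$ satisfies \eqref{e:mono} with $\eta=1-2^{-1/N}$. Proposition \ref{p:hit}, applied to $M^{-1}\pi_\pm|_{\Gamma_2}$, gives $\pi_\pm(\Gamma_2)=o(h^2)$ as $N\to\infty$, uniformly in $j$. By H\"older's inequality, the right side of \eqref{e:second} is $o(h^2)$. Hence there are $\epsilon_N\to0^+$ with
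$$S_{j-1}+S_{j+1}\le(2+5h^2)S_j+5h^2\epsilon_N\qquad(0<j<N).$$

\smallskip
(Step 4.) \emph{The limit.} Define $\omega>0$ by $2\cosh\omega=2+5h^2$. Then $N\omega\le2\sqrt5L\le1$. The discrete maximum principle, applied to $S_j+\epsilon_N$, gives
$$S_j+\epsilon_N\ge\frac{\sinh((N-j)\omega)}{\sinh(N\omega)}S_0\ge\frac12\Big(1-\frac jN\Big)(\Vol F)^{1/n}.$$
Take $j=\lfloor tN\rfloor$. By \eqref{e:speed}, with probability tending to $1$ the point $x_j$ lies in
$$Z_\epsilon=\{d_F\le(t+2\epsilon)L,\ d_{F'}\le(1-t+2\epsilon)L\}.$$
H\"older's inequality gives $S_j\le(\Vol Z_\epsilon)^{1/n}+o(1)$. Let $N\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:MCP}]
Let $\epsilon<R/3$. For $D\in\epsilon\mathbb Z\cap[0,2R]$, put $F=E\cap\{D\le d_p\le D+\epsilon\}$, $F'=\bar B_\epsilon(p)$ and $L=D+3\epsilon$. We construct the curves required in Lemma \ref{l:key} whenever $\Vol F>0$.

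By hypothesis (1), each $z\in F$ is joined to $p$ by a curve in $\cU$ of length less than $D+2\epsilon$. Divide it into $k$ equal arcs by points $z=z_0,\dots,z_k=p$. For $k$ large and $r\le\epsilon/(2k)$ small, each $B_r(z_i)\cup B_r(z_{i+1})$ lies in a compact convex subset of $\cU$. Cover $F$ by finitely many of the balls $B_r(z)$, and partition $F$ accordingly.

Transport the uniform measure on each piece of positive volume successively to the uniform measures on $B_r(z_1),\dots,B_r(z_k)$. Use optimal geodesics for the quadratic cost, and spend time $1/k$ on each move. The resulting curves are $L$-Lipschitz, and their marginals have bounded density by Theorem \ref{t:CD}. A convex combination over the pieces is the required measure.

Let $Z_D$ be the set in the conclusion of Lemma \ref{l:key}. On it,
$$(1-t)D-3\epsilon\le d_p\le(1-t)D+4\epsilon .$$
So no point belongs to more than $8/(1-t)$ of the sets $Z_D$, and their union has volume at least $2^{-n-3}(1-t)^{n+1}\Vol E$. This union lies in the compact set of points $w$ such that, for some $z\in E$,
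$$|zw|\le t|zp|+3\epsilon,\qquad|wp|\le(1-t)|zp|+4\epsilon .$$
These compact sets decrease to $E_t$ as $\epsilon\to0$.
\end{proof}

\section{Globalization from Measure Contraction}\label{s:glob}

In this section we drop the standing assumptions, since the result will also be applied to the counterexamples. Say that $z$ is \emph{visible} from $p$ if every geodesic between them lies in $\cU$.

\begin{lemma}\label{l:glob}
Let $\cU\in\Alex^n_{loc}(\kappa)$ be open and dense in a complete length space $Y$, and put $\cA=Y\setminus\cU$. Let $\bar B_{4R}(o)$ be compact, with $\kappa R^2<10^{-2}$. Assume the following.
\begin{enumerate}
\item $\Vol(B_{2R}(o)\cap\{d_\cA\le r\})=o(r)$.
\item For each $p\in\cU\cap B_R(o)$ and $t_0<1$ there is $c>0$ such that $\Vol E_t\ge c\Vol E$ for all compact $E\subseteq\cU\cap B_R(o)$ and $t\le t_0$.
\end{enumerate}
Then from each $p\in\cU\cap B_R(o)$ almost every point of $B_R(o)$ is visible, and $B_{R/2}(o)$ is a $\kappa$-domain.
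\end{lemma}

\begin{proof}
At almost every $z\in\cU\cap B_R(o)$ the function $d_p$ is differentiable. All geodesics from such a point to $p$ have the same initial direction, so they agree until they first meet $\cA$. Their common hitting time $T(z)$ is measurable. It is either infinite or at most $t_0=1-d_\cA(p)/(2R)$.

If $E$ is a compact set of such points with $T\in[i\delta,(i+1)\delta]$, then $E_{i\delta}\subseteq\{d_\cA\le2R\delta\}$. Thus $\Vol E=o(\delta)$, uniformly in $i$ and $E$. Summing over $i$ and letting $\delta\to0$ proves the first claim.

Let $\sigma\subseteq\cU\cap B_R(o)$ be a unit speed geodesic. Visibility is a symmetric relation, and it is open by compactness. By Fubini's theorem, for almost every $p\in B_R(o)$, almost every point of $\sigma$ is visible from $p$. Fix such a point $p\notin\sigma$, a visible interior point $z$ of $\sigma$, and a geodesic $[zp]$.

All geodesics from points of $[zp]$ to points sufficiently near $z$ lie in $\cU$. Otherwise a limit, together with a part of $[zp]$, would give a geodesic from $p$ to $z$ meeting $\cA$. So Lemma \ref{l:thin} applies to the hinges formed by $[zp]$ and short pieces of $\sigma$ on either side of $z$. The two angles add up to $\pi$.

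Let $\mathrm{md}_\kappa$ solve $y''+\kappa y=1$ with $y(0)=y'(0)=0$, and put $g=\mathrm{md}_\kappa\circ d_p\circ\sigma$. We have shown that at almost every time, $g$ is touched from above by a solution of $y''+\kappa y=1$. By Lemma \ref{l:whitney}, $g$ is semiconcave. Hence $g''+\kappa g\le1$ in the sense of distributions. By continuity this holds for every $p\in B_R(o)$.

Now let $x_1,x_2,x_3$ be visible from $w$, with all four points in $B_{R/2}(o)$. The inequality just proved shows that the comparison angles at $w$ are monotone along the geodesics $[wx_i]$. Therefore
$$\sum_{i<j}\cang_\kappa\,x_iwx_j\le\sum_{i<j}\measuredangle\,x_iwx_j\le2\pi .$$
Such quadruples are dense, which finishes the proof.
\end{proof}

\begin{remark}\label{r:MCP}
If $Y\in\Alex^n(\kappa')$ for some $\kappa'$, then assumption (2) holds for every $R$ by Toponogov comparison.
\end{remark}

\section{Proof of the Main Results}

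\begin{proof}[Proof of Theorem \ref{t:main}]
Tangent cones of Alexandrov spaces are nonnegatively curved, so the condition is necessary. For the converse, enlarge $\cU$ as in Section \ref{s:vol}. If $\cA\ne\varnothing$, choose $o\in\cA$ and a small $R$ as there. Lemma \ref{l:vol} and Proposition \ref{p:MCP} verify the assumptions of Lemma \ref{l:glob}. So $o$ lies in an $n$-dimensional $\kappa$-domain, a contradiction. Thus $\cU=Y$, and Theorem \ref{t:BGP} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex} (i)]
Choose $l_j$ with $l_0\le1$, $l_{j+1}<l_j/2$, $l_j\le2^{-j^2}$, and $g(r)\le2^{-j-1}r^{n-2}$ for $r\le2l_j$. Let $Q\subseteq[0,1]\subseteq\mathbb C$ be a Cantor set whose $j$-th generation consists of $2^j$ intervals of length $l_j$. Let $\mu$ give mass $2^{-j}$ to each of them. Put
$$u(z)=\int\log|z-\xi|\,d\mu(\xi),$$
and let $\Sigma$ be $\mathbb C$ with the distance $d$ induced by $e^u|dz|$. This is a subharmonic metric in the sense of Reshetnyak. It is flat outside $Q$.

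We compute its tangent cones. Fix $a$ and put $c(r)=\int\log\max\{|a-\xi|,r\}\,d\mu(\xi)$. If $\mu_r$ is the image of $\mu$ under $\xi\mapsto(\xi-a)/r$, then
$$u(a+rz)-c(r)=\int\log\frac{|z-\xi|}{\max\{|\xi|,1\}}\,d\mu_r(\xi).$$
For bounded $z$, the region $|\xi|>\Lambda$ contributes $O(1/\Lambda)$. The region $|\xi|\le\Lambda$ has mass $m_r\to0$, since $\mu$ has no atoms. Its contribution is at most $m_r\log(2\Lambda)$. By Cartan's lemma \cite{Lev}, it is at least $m_r\log(\epsilon/(e\Lambda))$ outside discs whose radii sum to at most $5\epsilon$. Any curve from $z$ to $z'$ has length at least $|z-z'|-10\epsilon$ outside these discs. It follows that
$$\frac{d(a+rz,a+rz')}{re^{c(r)}}\longrightarrow|z-z'|\qquad\text{locally uniformly as }r\to0 .$$
Hence $d$ is a metric inducing the usual topology, and all its tangent cones are $\dR^2$. It is complete because $u\to\infty$ at infinity. Since $e^u$ is upper semicontinuous, a curve between points outside $Q$ can be replaced by a polygonal curve avoiding $Q$, with arbitrarily small increase in length. So $\Sigma$ is the completion of $\Sigma\setminus Q$.

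Let $Y=\Sigma\times\dR^{n-2}$ and $\cA=Q\times\dR^{n-2}$. Since $u\le0$ on $[0,1]$, the metric $d$ is at most the Euclidean metric on $Q$. Thus bounded parts of $\cA$ are covered by $r^{2-n-o(1)}$ balls of radius $r$. Also, the product of $\mu$ with Lebesgue measure gives mass at least $cg(r)$ to every small $r$-ball centered in $\cA$. This proves both claims about the size of $\cA$.

Suppose $Y$ had a lower curvature bound. Its $r$-balls would have volume at most $Cr^n$ for $r\le1$. By Remark \ref{r:MCP}, Lemma \ref{l:glob} would apply with $\kappa=0$ and every $R$, so $\Sigma$ would be nonnegatively curved. But $u(z)-\log|z|\to0$ at infinity, so the asymptotic cone of $\Sigma$ has angle $4\pi$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex} (ii)]
We make a segment into a shortcut, and hide it at each scale behind a network of slightly weaker shortcuts.

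Let $I\subseteq\dR^n$ be a unit segment. For $k\ge1$, put $\epsilon_k=k^{-1/2}$ and $\lambda_k=2^k\epsilon_k$; the sequence $\lambda_k$ is increasing. Let $G_k$ be the union of all segments of length at most $2^{-k}$ with endpoints in $2^{-k}k^{-1}\mathbb Z^n$. A \emph{chain} is a sequence $x_0\in I$, $x_1\in G_{k_1},\dots,x_m\in G_{k_m}$, with $m\ge0$ and $k_1<\dots<k_m$, whose \emph{price}
$$\frac12+\sum_{i=1}^m\big(\epsilon_{k_i}+\lambda_{k_i}|x_i-x_{i-1}|\big)$$
is less than $1$. Let $\cA$ be the closure of the set of endpoints of chains. It is compact and contains $I$.

Assign to $x$ the infimum of the prices of chains ending at $x$, or $1$ if there is none. Let $w$ be the lower semicontinuous envelope of this function. Then $\frac12\le w\le1$, $w=\frac12$ on $I$, and $w=1$ outside $\cA$. Let $Y$ be $\dR^n$ with the length metric $d$ induced by $w\,|dx|$. It is bi-Lipschitz to $\dR^n$ and flat outside $\cA$.

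\smallskip
\emph{Tangent cones.} We claim that, for every $a$,
\begin{equation}\label{e:blow}
d(x,y)=w(a)|x-y|+o(r)\qquad\text{when }|x-a|,|y-a|\le r .
\end{equation}
The lower bound follows from lower semicontinuity. For the upper bound we may assume $w(a)<1$. Choose $k$ with $2^{-k-1}<r\le2^{-k}$.

Take a chain of price at most $w(a)+\epsilon_k$ whose endpoint $x_m$ is within $2^{-k}$ of $a$. Delete its terms with $k_i\ge k$, and let $x'$ be the last remaining point. This lowers the price by at least $\lambda_k|x'-x_m|$. Now append any $z\in G_k$ with $|z-a|\le2^{1-k}$. The new price is at most
$$w(a)+2\epsilon_k+\lambda_k|z-x_m|\le w(a)+5\epsilon_k .$$
So $w\le w(a)+5\epsilon_k$ on this part of $G_k$. The segment $xy$ can be followed, up to an error $O(r/k)$, by three segments in this part of $G_k$. This proves \eqref{e:blow}, so every tangent cone is $\dR^n$.

\smallskip
\emph{Dimension.} Fix $k$. A chain has at most $\sqrt k$ indices $k_i\le k$. Its endpoint is within $\sqrt k\,2^{-k}$ of the last corresponding point, or of $x_0$ if there is none. There are at most $(k+1)^{\sqrt k}$ possible lists of such indices. Fix one, and set $k_0=0$.

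Let $X_i$ be the set of possible positions of $x_i$, and let $n_i$ be the number of dyadic cubes of side $2^{-k_i}$ meeting $X_i$. Within each such cube, $X_i$ lies on at most $Ck^{2n}$ segments of length at most $2^{-k_i}$. So for $k'\ge k_i$, it meets at most $Ck^{2n}2^{k'-k_i}n_i$ cubes of side $2^{-k'}$. Since $X_{i+1}$ is within $\sqrt k\,2^{-k_{i+1}}$ of $X_i$,
$$n_{i+1}\le Ck^{3n}2^{k_{i+1}-k_i}n_i .$$
Hence $\cA$ is covered by at most
$$(k+1)^{\sqrt k}(Ck^{3n})^{\sqrt k+2}\,2^k=2^{(1+o(1))k}$$
cubes of side $2^{-k}$. As $I\subseteq\cA$, its Minkowski dimension is $1$.

\smallskip
Suppose $Y$ had a lower curvature bound. Since $n\ge3$, Lemma \ref{l:glob} would apply by Remark \ref{r:MCP}, so visible pairs would be dense. Such pairs satisfy $d(x,y)\ge|x-y|$. But the endpoints of $I$ are at distance $\frac12$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:glue}]
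Let $X$ be the disjoint union of the pieces, $X^\circ$ its interior, and $f\colon X\to Y$ the $1$-Lipschitz gluing map. For small $\epsilon>0$, let $S\subseteq\partial X$ be the set of points whose tangent cone is not $\epsilon$-close to splitting off $\dR^{n-1}$. We use the following results of \cite[\S1.3 and Lemmas 1.5, 3.3, 6.1]{GL}.
\begin{itemize}
\item The fibers of $f$ are finite, and every point outside $f(S)$ lies in an $n$-dimensional $\kappa$-domain.
\item $Y$ has tangent cones at every point $y$, and each is a metric cone $Z\in\Alex^n(0)$. The limit map $f_\infty\colon\coprod_{f(x)=y}T_xX\to Z$ is onto, preserves volume, and takes rays from the vertices to rays from the vertex.
\end{itemize}
Let $\cU$ be the union of all $n$-dimensional $\kappa$-domains, so that $\cA\subseteq f(S)$. We must check hypothesis (3) of Theorem \ref{t:main} and the completion property.

For a suitable $\epsilon'>0$, each $x\in S$ has the property that no sufficiently small ball $B_r(x)$ is $\epsilon'r$-close to splitting off $\dR^{n-1}$. The packing estimate of Li and Naber \cite{LiN} bounds $\sum r_i^{n-2}$ for disjoint small balls whose centers have this property below a common scale. So $S$ is a countable union of sets with $P_0^{n-2}<\infty$. The same holds for $f(S)$, because packings lift under $f$.

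By the definition of the glued metric, distances in $Y$ are approximated by curves that lie in $f(X^\circ)\subseteq\cU$ except at finitely many points. It suffices to bypass each such point $y$ by arbitrarily short curves in $\cU$. Call $x,x'\in f^{-1}(y)$ adjacent if $f(B_r(x))\cap f(B_r(x'))$ meets $\cU$ for all $r>0$. If the resulting graph is connected, the bypasses exist, since a geodesic from an interior point of $X$ stays in $X^\circ$ until its endpoint.

Suppose instead that $f^{-1}(y)$ splits into two nonempty groups with no adjacency between them. The images of small closed balls about these groups are compact sets $Y_1,Y_2$. They cover a neighborhood of $y$, and $Y_1\cap Y_2\subseteq\cA$. Since every limit map sends only vertices to the vertex, $f^{-1}(B_r(y))$ lies within $Cr$ of $f^{-1}(y)$. Therefore, in a tangent cone $Z$ at $y$, the sets $Y_1,Y_2$ converge to closed sets $Z_1,Z_2$ of positive volume which cover $Z$.

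A short path from $Y_1$ to $Y_2$ near $y$ meets $Y_1\cap Y_2$. So $Z_1\cap Z_2\subseteq f_\infty(S_\infty)$, where $S_\infty$ is a limit of the rescaled sets $S$. Strainers persist under convergence, so no point of $S_\infty$ has a tangent cone splitting off $\dR^{n-1}$. By \cite{BGP}, $S_\infty$ has Hausdorff dimension at most $n-2$. Thus $Z$ is separated by a closed set of Hausdorff dimension at most $n-2$, which is impossible in $\Alex^n(0)$. Hence $Y$ is the completion of $\cU$, and Theorem \ref{t:main} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACMCS} A. Akdemir, A. Colinet, R. McCann, F. Cavalletti and F. Santarcangelo, \emph{Independence of synthetic curvature dimension conditions on transport distance exponent}, Trans. Amer. Math. Soc. 374 (2021).
\bibitem{AKP} S. Alexander, V. Kapovitch and A. Petrunin, \emph{Alexandrov geometry: foundations}, arXiv:1903.08539.
\bibitem{AS} G. Antonelli and G. Sz\'ekelyhidi, \emph{Removability of non-isolated singularities for Einstein metrics and RCD spaces}, arXiv:2609.01464.
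\bibitem{BKMR} J. Bertrand, C. Ketterer, I. Mondello and T. Richard, \emph{Stratified spaces and synthetic Ricci curvature bounds}, arXiv:1804.08870.
\bibitem{BGP} Yu. Burago, M. Gromov and G. Perelman, \emph{A. D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys 47 (1992).
\bibitem{CDJ} T. Champion, L. De Pascale and P. Juutinen, \emph{The $\infty$-Wasserstein distance: local solutions and existence of optimal transport maps}, SIAM J. Math. Anal. 40 (2008).
\bibitem{CC} J. Cheeger and T. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. II}, J. Differential Geom. 54 (2000).
\bibitem{GL} J. Ge and N. Li, \emph{Gluing of multiple Alexandrov spaces}, arXiv:2003.09919.
\bibitem{HS} S. Honda and S. Sun, \emph{From almost smooth spaces to RCD spaces}, arXiv:2502.20998.
\bibitem{Kell} M. Kell, \emph{Transport maps, non-branching sets of geodesics and measure rigidity}, Adv. Math. 320 (2017).
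\bibitem{LS} H. Lavenant and F. Santambrogio, \emph{Optimal density evolution with congestion: $L^\infty$ bounds via flow interchange techniques and applications to variational mean field games}, Comm. Partial Differential Equations 43 (2018).
\bibitem{LN} N. Lebedeva and A. Nepechiy, \emph{Alexandrov regions}, arXiv:2609.36973.
\bibitem{Lev} B. Ya. Levin, \emph{Lectures on entire functions}, Amer. Math. Soc., 1996.
\bibitem{Li15a} N. Li, \emph{Globalization with probabilistic convexity}, J. Topol. Anal. 7 (2015).
\bibitem{Li15b} N. Li, \emph{Lipschitz-volume rigidity in Alexandrov geometry}, Adv. Math. 275 (2015).
\bibitem{LiN} N. Li and A. Naber, \emph{Quantitative estimates on the singular sets of Alexandrov spaces}, Peking Math. J. 3 (2020).
\bibitem{OS} Y. Otsu and T. Shioya, \emph{The Riemannian structure of Alexandrov spaces}, J. Differential Geom. 39 (1994).
\bibitem{Per} G. Perelman, \emph{Elements of Morse theory on Aleksandrov spaces}, St. Petersburg Math. J. 5 (1994).
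\bibitem{Pet11} A. Petrunin, \emph{Alexandrov meets Lott--Villani--Sturm}, M\"unster J. Math. 4 (2011).
\bibitem{Pet16} A. Petrunin, \emph{A globalization for non-complete but geodesic spaces}, arXiv:1208.3155.
\bibitem{ZZ} H.-C. Zhang and X.-P. Zhu, \emph{Ricci curvature on Alexandrov spaces and rigidity theorems}, Comm. Anal. Geom. 18 (2010).
\end{thebibliography}
\end{document}
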